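# Time-Periodic Navier–Stokes Flow past a Moving Rigid Body: a Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Galdi's theorem on existence, uniqueness and wake-like decay of time-periodic Navier–Stokes flow past a rigid body in periodic motion, under the original hypotheses. The flow is written as an explicit whole-space integral, and the boundary condition is enforced by a force placed inside the body. One clause of the original statement is false. If the angular velocity is not constant and the mean translational velocity vanishes, then $\nabla u_t$ and $\nabla^2u_t$ need not be square summable, as an explicit example shows. We prove that they are square summable with the weight $(1+|x|)^{-\alpha}$ for every $\alpha>1/2$, and that this range is optimal. In all other cases no weight is needed, although the unweighted bound may degenerate as the mean velocity tends to zero. Every other assertion is proved as stated.

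## 1. Introduction

Consider a rigid body moving periodically, with period $T$, through a viscous liquid that fills its exterior $\Omega$. In a frame attached to the body, the velocity $u$ and pressure $p$ of the liquid obey

$$
\begin{gathered}
u_t-V\cdot\nabla u+\omega\times u+u\cdot\nabla u=\Delta u-\nabla p+\operatorname{div}\mathcal B,\qquad \operatorname{div}u=0\quad\text{in }\Omega\times\mathbb R,\\
u=V\quad\text{on }\partial\Omega\times\mathbb R,\qquad \lim_{|x|\to\infty}u=0 .
\end{gathered}\tag{1.1}
$$

Here $V=\xi(t)+\omega(t)\times x$ is the velocity of the body and $\operatorname{div}\mathcal B$ is a body force. The data $\xi,\omega,\mathcal B$ are $T$-periodic, and a $T$-periodic solution is sought.

Galdi and Silvestre [6] proved existence for this problem, with too little control at infinity to obtain uniqueness. Eiter and Kyed [2] developed an $L^q$ theory for a constant $\omega$ compatible with the period. Galdi [5] allowed both velocities to depend on time, subject to a condition which, after a choice of axes, reads

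$$
\text{either }\xi\equiv0,\quad\text{or }\xi(t)\text{ and }\omega(t)\text{ are parallel to }e_1\text{ for all }t.\tag{H}
$$

His main result, [5, Theorem 5.1], states that small data produce a unique strong solution which decays like $|x|^{-1}$. The decay is faster outside a wake when the average $\bar\xi$ is nonzero. (All references to [5] are to the arXiv version.)

The proof in [5] combines Galerkin approximations on invading domains, estimates of time derivatives uniform in the domain, and a reduction to a known theorem on the Oseen Cauchy problem. Hishida [10] recovered the decay for more general motions, with $\mathcal B=0$ and in a less regular class. His proof rests on the decay theory of the exterior evolution operator [11]. For later work, including Takahashi's gradient estimates, see the account in [1].

The purpose of this paper is to prove Galdi's theorem without these tools, and to correct one of its clauses. Existence, uniqueness, pointwise decay, and all estimates except two are obtained as stated in [5]. The exceptions are the bounds for $\nabla u_t$ in $L^\infty(L^2)$ and for $\nabla^2u_t$ in $L^2(L^2)$. For these we show the following.

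- They always hold with the weight $(1+|x|)^{-\alpha}$, $\alpha>1/2$.
- They hold without weight if $\omega$ is constant. They also do if $\bar\xi\ne0$, with a constant depending on $\bar\xi$.
- In general, the weight cannot be improved to $\alpha=1/2$, and the dependence on $\bar\xi$ cannot be removed.

Thus the literal statement of [5, Theorem 5.1] is false, and our Theorem 5.1 departs from it only where it must.

The method is as follows. In the whole space, the linearized problem has an explicit solution operator $S$. We look for the exterior flow in the form $S(f+h)$, with $h$ supported *inside the body*. For the operator $S_0$ corresponding to $V=0$, Fourier series and the Lax–Milgram lemma give an $h$ that produces any prescribed boundary values. Although $\omega\times x$ is unbounded, $S-S_0$ is small *near the body*, which is all that the boundary condition involves. A Neumann series then gives $h$ for $S$, and every global estimate is read off from the explicit formula. Besides standard inequalities, we use only the bound for the Oseen tensor, Bogovskii's operator, and $W^{2,2}$ regularity for the steady Stokes system.

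Several ingredients are borrowed. The change of frame behind $S$ is used in [5, 10]. Forces inside an obstacle are familiar from fictitious domain methods [8], and perturbation from the Stokes problem at small velocity goes back at least to Finn [3]. Convolution estimates like Lemma 2.3 are known, see [12] and [4, Chapter VIII]; we include a brief proof. The product estimate, the cut-off argument and the contraction in Section 5 are adapted from [5].

Section 2 fixes the notation and collects the tools. Sections 3 and 4 treat the linear problem in $\mathbb R^3$ and in $\Omega$. The main theorem is proved in Section 5, and Section 6 contains the counterexample.

## 2. Preliminaries

The exterior domain is $\Omega=\mathbb R^3\setminus\overline{\Omega_0}$, where $\Omega_0$ is a bounded $C^2$ domain containing the origin. Let $B_R=\{|x|<R\}$. Fix $R_0\geq1$ with $\overline{\Omega_0}\subset B_{R_0}$ and put $B=B_{3R_0}$. Fix a radial $\chi\in C_0^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2R_0}$. We write $x'=(x_2,x_3)$ and $(\operatorname{div}\mathcal F)_i=\partial_j\mathcal F_{ji}$.

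The norms of $L^q$ and $W^{k,q}$ are $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$, with the domain added when needed. The spaces $L^q(X)$ and $W^{k,q}(X)$ consist of $T$-periodic $X$-valued functions on $\mathbb R$ with the indicated local regularity, normed over one period.

Throughout, $\xi$ and $\omega$ are $T$-periodic and satisfy (H), and

$$
\bar\xi=\lambda e_1,\quad\lambda\ge0,\qquad \varepsilon:=\|\xi\|_{W^{2,2}}+\|\omega\|_{W^{2,2}}\le1 .
$$

Constants $c,C$ depend only on $\Omega$ and $T$ unless otherwise indicated. In particular, $\lambda+\|\xi\|_{C^1}+\|\omega\|_{C^1}\le C\varepsilon$. Set

$$
s(x)=|x|+x_1,\qquad \rho=(1+|x|)(1+2\lambda s),\qquad \mu=(1+|x|)^{-1},\qquad [f]_j=\operatorname*{ess\,sup}_{x,t}\rho^j|f| .
$$

For $0\le\alpha\le1$, let $\mathscr U_\lambda^\alpha$ be the Banach space of periodic solenoidal fields, on $\Omega$ or on $\mathbb R^3$, with finite norm

$$
\begin{aligned}
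\|u\|_{\mathscr U^\alpha_\lambda}={}&[u]_1+\|u\|_{W^{1,\infty}(L^6)}+\|\nabla u\|_{L^\infty(L^2)}+\|\nabla^2u\|_{L^2(L^2)}\\
&+\|\mu^\alpha\nabla u_t\|_{L^\infty(L^2)}+\|\mu^\alpha\nabla^2u_t\|_{L^2(L^2)}+\|\mu u_t\|_{L^2(L^2)} .
\end{aligned}
$$

For $\alpha=0$ the last term is redundant by Hardy's inequality, so $\mathscr U^0_\lambda(\Omega)$ is the space $\mathscr U_\lambda$ of [5]. As in [5], $\mathscr P$ consists of the periodic $p$ for which

$$
\|p\|_{\mathscr P,r}=\|p\|_{L^\infty(L^r)}+\|p\|_{L^\infty(L^6)}+\|\nabla p\|_{W^{1,2}(L^2)}
$$

is finite for all $r\in(3/2,6]$.

We call $\alpha$ *admissible* in each of the following cases:

- (i) $1/2<\alpha\le1$;
- (ii) $\alpha=0$ and $\omega$ is constant;
- (iii) $\alpha=0$ and $\lambda>0$.

A constant $C_\alpha$ may depend on $\Omega,T,\alpha$ and, in case (iii) only, on $\lambda$.

The first two lemmas are classical. For the first, see [7, Theorem 2.5] and [4, Section III.3]. For the second, see [4, Sections V.4–V.5] and [9, Lemma 1].

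**Lemma 2.1.** *On a bounded Lipschitz domain $D$ there is a bounded linear operator $\mathcal Z_D:W_0^{1,2}(D)\to W_0^{2,2}(D)$ such that $\operatorname{div}\mathcal Z_Dg=g$ whenever $\int_Dg=0$. Moreover,*

$$
\|\mathcal Z_Dg\|_2\le C_D\|g\|_{(W^{1,2}(D))'} .
$$

**Lemma 2.2.** *Let $v\in L^6(\Omega)$ be solenoidal, with $\nabla v\in L^2(\Omega)$ and zero trace. If $-\Delta v+\nabla q=g\in L^2(\Omega)$ weakly, then*

$$
\|\nabla^2v\|_2+\|\nabla q\|_2\le C(\|g\|_2+\|\nabla v\|_2).
$$

Let $P$ be the Helmholtz projection in $\mathbb R^3$. The operator $e^{\tau\Delta}P$ is convolution with the Oseen tensor $\Gamma_\tau$, which satisfies [13, Chapter 11]

$$
|\nabla^j\Gamma_\tau(x)|\le C_j(|x|^2+\tau)^{-(3+j)/2},\qquad j\ge0 .\tag{2.1}
$$

We shall compare it with the Poisson kernel $\Pi_a(x)=\pi^{-2}a(|x|^2+a^2)^{-2}$, for which $\Pi_a*\Pi_b=\Pi_{a+b}$ [14, Chapter III]. Integrating this identity over $b>1$ gives

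$$
\Pi_a*(1+|x|^2)^{-1}=\big((1+a)^2+|x|^2\big)^{-1}.\tag{2.2}
$$

The next lemma accounts for the wake.

**Lemma 2.3.** *Let $m(x,\tau)=|x+\lambda\tau e_1|^2+\tau$ and $J_k(x)=\int_0^\infty m(x,\tau)^{-k/2}\,d\tau$. Then*

$$
J_3(x)=\frac{2}{|x|(1+2\lambda s(x))},\qquad J_4*\rho^{-2}\le9\pi^2J_3 .
$$

*Proof.* Since $m=|x|^2+(1+2\lambda x_1)\tau+\lambda^2\tau^2$, the first claim is the elementary integral

$$
\int_0^\infty(a^2+b\tau+c^2\tau^2)^{-3/2}d\tau=\frac{2}{a(b+2ac)}\qquad(a>0,\ c\ge0,\ b+2ac>0).
$$

Split the integral defining $J_3$ at $\tau=N$. Hölder's inequality on $(0,N)$ and $m\ge\tau$ on $(N,\infty)$ give $J_3\le N^{1/4}J_4^{3/4}+2N^{-1/2}$. Choosing $N=1/J_4$, we get

$$
\rho^{-2}\le \tfrac14J_3^2\le\tfrac94J_4 .
$$

It remains to show that $J_4*J_4\le4\pi^2J_3$. Put $H_\tau=(|x|^2+\tau)^{-2}=\pi^2\tau^{-1/2}\Pi_{\sqrt\tau}$. The semigroup property of $\Pi$ and the inequality $(\sqrt\sigma+\sqrt{\tau-\sigma})^2\ge\tau$ yield

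$$
\int_0^\tau H_\sigma*H_{\tau-\sigma}\,d\sigma\le\pi^2H_\tau\int_0^\tau\big(\sigma^{-1/2}+(\tau-\sigma)^{-1/2}\big)d\sigma\le4\pi^2(|x|^2+\tau)^{-3/2}.
$$

Evaluate this at $x+\lambda\tau e_1$ and integrate over $\tau>0$. ∎

## 3. Linear Problem: the Whole Space

In this section all spatial norms are taken over $\mathbb R^3$. Write

$$
K_Wv=W\cdot\nabla v-v\cdot\nabla W,\qquad K(t)=K_{V(t)},\qquad L=\partial_t-K(t)-\Delta .
$$

The linear part of (1.1) is then $Lu+\nabla p$.

Let $\mathscr F$ be the space of periodic forces $f=\operatorname{div}\mathcal F+h$ with $h=0$ outside $B$. Its norm is the infimum, over such decompositions, of

$$
[\mathcal F]_2+\|\mathcal F\|_{W^{1,2}(L^2)}+\|\operatorname{div}\mathcal F\|_{W^{1,2}(L^2)}+\|h\|_{W^{1,2}(L^2)} .\tag{3.1}
$$

The motion of the body is $\Phi_t(x)=Q(t)x+x_0(t)$, where $\Phi_0$ is the identity, $\dot Qa=Q(\omega\times a)$ for $a\in\mathbb R^3$, and $\dot x_0=Q\xi$. The operator $G_tv=Q(t)^\top v\circ\Phi_t$ commutes with $\Delta$, $P$ and curl. By the chain rule, $\partial_tG_t=K(t)G_t$.

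Put $G=G(t,\tau)=G_tG_{t-\tau}^{-1}$. This is $T$-periodic in $t$, because $\Phi_{t+T}=\Phi_T\circ\Phi_t$. By (H),

$$
(Gv)(x)=A^\top v\big(A(x+de_1)\big),\qquad A=Q(t-\tau)^\top Q(t),\qquad d=\int_{t-\tau}^t\xi_1 ,\tag{3.2}
$$

and $Ae_1=e_1$ if $\xi\not\equiv0$. Since $\xi_1-\lambda$ has zero mean, in both cases of (H) we have

$$
\rho(Ax)=\rho(x),\qquad |d-\lambda\tau|\le C,\qquad |d|+|A-I|\le C\varepsilon\tau .\tag{3.3}
$$

Differentiation gives

$$
\partial_\tau G=GK(t-\tau),\qquad \partial_tG=K(t)G-GK(t-\tau)=GK_W,\tag{3.4}
$$

where

$$
W=G^{-1}V(t)-V(t-\tau)=\xi(t)-\xi(t-\tau)+\big(A\omega(t)-\omega(t-\tau)\big)\times x .\tag{3.5}
$$

Our solution operator is

$$
Sf(t)=\int_0^\infty G(t,\tau)\,e^{\tau\Delta}Pf(t-\tau)\,d\tau .\tag{3.6}
$$

We begin with its $L^2$ theory.

**Lemma 3.1.** *Let $f\in\mathscr F$, and let $g=f$ or $g=f_t$. The integral $Sg(t)$ converges in $L^6$ as an improper integral, boundedly in $t$. It is a periodic solenoidal solution of $LSg=Pg$, and*

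$$
\|Sg\|_{L^\infty(L^6)}+\|\nabla Sg\|_{L^\infty(L^2)}+\|\nabla^2Sg\|_{L^2(L^2)}\le C\|f\|_{\mathscr F}.
$$

*Proof.* Denote the spatial Fourier variable by $\zeta$. We have $\|\hat h\|_\infty\le C\|h\|_2$, likewise for $h_t$, and $|\zeta|^{-2}$ is locally integrable. Hence

$$
\|(1+|\zeta|^{-1})\hat g\|_{L^2(L^2)}\le C\|f\|_{\mathscr F}.
$$

Let $a_\kappa(t)$ be the $L^2$ norm of $\hat g(\cdot,t)$ on the sphere $|\zeta|=\kappa$. The operator $G$ preserves such norms, and $P$ does not increase them. The corresponding norm of $Sg(t)$ is therefore at most

$$
b_\kappa(t)=\int_0^\infty e^{-\kappa^2\tau}a_\kappa(t-\tau)\,d\tau=\frac1{1-e^{-\kappa^2T}}\int_0^Te^{-\kappa^2\tau}a_\kappa(t-\tau)\,d\tau .
$$

Minkowski's inequality in the first expression and Schwarz's inequality in the second give

$$
\kappa^2\|b_\kappa\|_{L^2(0,T)}\le\|a_\kappa\|_{L^2(0,T)},\qquad \kappa\, b_\kappa(t)\le C(1+\kappa^{-1})\|a_\kappa\|_{L^2(0,T)} .
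$$

Square, integrate in $\kappa$, and use Plancherel's theorem and Sobolev's inequality. This proves the estimate and, by dominated convergence, the convergence. Finally,

$$
G_t^{-1}Sg(t)=\int_{-\infty}^te^{(t-\sigma)\Delta}G_\sigma^{-1}Pg(\sigma)\,d\sigma
$$

solves the heat equation with source $G_t^{-1}Pg$. This is equivalent to $LSg=Pg$. ∎

For the next two lemmas we may assume that the sum (3.1) is at most $1$. Then $|\mathcal F|\le\rho^{-2}$ and $\|f(t)\|_2+\|h(t)\|_2\le C$ at all times. The field $v=\Gamma_\tau*f(t-\tau)$ satisfies, for $0\le j\le3$,

$$
\|\nabla^jv\|_2\le C\tau^{-j/2},\qquad \|v\|_\infty\le C\tau^{-3/4},\tag{3.7}
$$

$$
|\nabla^jv(x)|\le\frac{C\tau^{-(j+1)/2}}{1+|x|^2+\tau}\qquad\text{if }\tau\ge1\text{ or }|x|\ge6R_0 .\tag{3.8}
$$

The bounds (3.7) are the usual ones for the heat semigroup. For the part of (3.8) due to $\mathcal F$, use $|\nabla^{j+1}\Gamma_\tau|\le C\tau^{-(j+1)/2}\Pi_{\sqrt\tau}$ and (2.2). For the part due to $h$, use (2.1) and note that, in the stated region, $|x-y|^2+\tau\ge c(1+|x|^2+\tau)$ for $y\in B$.

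**Lemma 3.2.** *For $f\in\mathscr F$ we have $[Sf]_1\le C\|f\|_{\mathscr F}$.*

*Proof.* By (3.7) for $\tau\le1$ and (3.8) for $\tau\ge1$, we have $|Sf|\le C$. It thus suffices to consider large $|x|$.

In the convolution defining $v(A(x+de_1))$, substitute $y=A(z+(d-\lambda\tau)e_1)$. Then $|A(x+de_1)-y|^2+\tau=m(x-z,\tau)$, and $\rho(z)\le C\rho(y)$ by (3.3). So (2.1) gives

$$
|Gv(x)|\le C\int m(x-z,\tau)^{-2}\rho(z)^{-2}dz+C\sup_{|z|\le C}m(x-z,\tau)^{-3/2}.
$$

The function $\sqrt m$ is $1$-Lipschitz in $x$. Since $|x|\le\sqrt m+\lambda m$, it is large for large $|x|$, uniformly in $\tau$ and $\lambda$. For such $x$ the supremum is therefore at most $Cm(x,\tau)^{-3/2}$. Integrating in $\tau$ and applying Lemma 2.3, we obtain $|Sf|\le CJ_3\le C\rho^{-1}$. ∎

We turn to the time derivative, which is where the weight $\mu^\alpha$ enters.

**Lemma 3.3.** *For $f\in\mathscr F$ we have $(Sf)_t=S(f_t)+\mathcal Rf$, where, for every admissible $\alpha$,*

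$$
\|\mathcal Rf\|_{L^\infty(L^6)}+\sum_{j=1}^2\|\mu^\alpha\nabla^j\mathcal Rf\|_{L^\infty(L^2)}\le C_\alpha\,\varepsilon\|f\|_{\mathscr F}.
$$

*Proof.* Define $\mathcal Rf=\int_0^\infty GK_Wv\,d\tau$. By (3.4), the asserted identity holds when all three integrals are restricted to $1/n<\tau<n$. Lemma 3.1 and the bounds below allow us to let $n\to\infty$ in the sense of distributions.

If $\omega$ is constant, put $\ell=1$. Otherwise, put $\ell=1+|x|$ when $\xi\equiv0$, and $\ell=1+|x'|$ when $\xi\not\equiv0$. The weight $\ell$ is invariant under the motion in (3.2), and $\mu\le\ell^{-1}$. From (3.3) and (3.5), and since $A\omega=\omega$ for constant $\omega$,

$$
|\nabla^jK_Wv|\le C\varepsilon\min(\tau,1)\big(\ell|\nabla^{j+1}v|+|\nabla^jv|\big).\tag{3.9}
$$

Where (3.8) applies, $\ell|\nabla v|+|v|\le C\tau^{-1}(1+|x|^2+\tau)^{-1/2}$. Elsewhere $\ell\le C$, and we use (3.7) with Sobolev's inequality. Thus

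$$
\|\ell\nabla v\|_6+\|v\|_6\le C\tau^{-1}(1+\tau)^{-1/4},
$$

and the $L^6$ bound follows from (3.9).

For the derivatives, choose $\gamma\in(1-\alpha,2)$ with $\|\ell^\gamma\rho^{-2}\|_2\le C_\alpha$. In case (i), any $\gamma\in(1-\alpha,1/2)$ will do. In cases (ii) and (iii), take $\gamma=3/2$; only (iii) needs an argument. There $|x'|^2\le2|x|s$ gives $\ell^3\rho^{-4}\le C_\lambda\rho^{-5/2}$. The last function is integrable, since in the variables $r=|x|$ and $s$ the volume element is $2\pi r\,dr\,ds$.

Since $\ell(x)\le(1+|x-y|)\ell(y)$, Young's inequality and (2.1) give, for $i=2,3$,

$$
\begin{aligned}
\|\ell^\gamma\nabla^iv\|_2&\le C\|\mu^{-\gamma}\nabla^{i+1}\Gamma_\tau\|_1\|\ell^\gamma\mathcal F\|_2+C\|\mu^{-\gamma}\nabla^i\Gamma_\tau\|_{3/2}\|\ell^\gamma h\|_{6/5}\\
&\le C_\alpha\tau^{-(i+1)/2}(1+\tau)^{\gamma/2}.
\end{aligned}
$$

Put $\tau_*=\min(\tau,1/\tau)$. By (3.7) for $\tau\le1$ and (3.8) for $\tau\ge1$,

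$$
\|\nabla^iv\|_2\le C\tau^{-(i+1)/2}\tau_*^{1/4},\qquad i=1,2,3 .
$$

Interpolate these two bounds by Hölder's inequality. With $\nu=\frac14\big(1-\frac{1-\alpha}\gamma\big)>0$, we find for $j=1,2$

$$
\|\ell^{1-\alpha}\nabla^{j+1}v\|_2+\|\nabla^jv\|_2\le C_\alpha\tau^{-1-j/2}(1+\tau)^{1/2}\tau_*^\nu .
$$

By (3.9), it follows that $\|\ell^{-\alpha}\nabla^jGK_Wv\|_2\le C_\alpha\varepsilon\,\tau_*^\nu/\tau$. This is integrable over $(0,\infty)$. ∎

To describe boundary values we use the local space

$$
Y=\{\phi\in W^{1,2}(W^{2,2}(B))\cap W^{2,2}(L^2(B)):\ \operatorname{div}\phi=0\}.
$$

**Proposition 3.1.** *For $f\in\mathscr F$ there is a periodic $p$ such that $u=Sf$ solves $Lu+\nabla p=f$ in $\mathbb R^3\times\mathbb R$. For admissible $\alpha$ and $r\in(3/2,6]$,*

$$
\|u\|_{\mathscr U_\lambda^\alpha}\le C_\alpha\|f\|_{\mathscr F},\qquad \|u\|_Y\le C\|f\|_{\mathscr F},\qquad \|p\|_{\mathscr P,r}\le C_r\|f\|_{\mathscr F}.
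$$

*Proof.* Lemmas 3.1–3.3 bound every term in the two norms of $u$, except $\mu u_t$ in $L^2(L^2)$ and $u_{tt}$ in $L^2(L^2(B))$. The first is controlled by the equation $u_t=Ku+\Delta u+Pf$, because $\mu|Ku|\le C(|\nabla u|+\mu^2[u]_1)$. The second is controlled by the time derivative of that equation.

Take $p=\Delta^{-1}\operatorname{div}\operatorname{div}\mathcal F+\Delta^{-1}\operatorname{div}h$. Then $\nabla p=f-Pf$, which gives the equation and the bound in $W^{1,2}(L^2)$. The Calderón–Zygmund and Hardy–Littlewood–Sobolev inequalities give

$$
\|p\|_r\le C_r\big(\|\mathcal F\|_r+\|h\|_{3r/(3+r)}\big).
$$

This completes the proof, since $\mu^2\in L^r$ and $1<3r/(3+r)\le2$. ∎

## 4. Linear Problem: the Exterior Domain

Let

$$
X=\{h\in W^{1,2}(L^2(\mathbb R^3)):\ h=0\text{ in }\Omega\}\subset\mathscr F
$$

be the space of forces supported in the body. Let $S_0$ be the operator (3.6) with $G=I$. Section 3 applies to it with $V=0$; in particular, $S_0:X\to Y$ is bounded and commutes with $\partial_t$. We first show that $S_0$ can match any boundary values coming from $Y$.

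**Lemma 4.1.** *There is a bounded linear map $E_0:Y\to X$, depending only on $\Omega$ and $T$, such that $S_0E_0\phi=\phi$ on $\partial\Omega\times\mathbb R$.*

*Proof.* Expand $\phi=\sum_k\phi_ke^{ikt}$, with $k\in(2\pi/T)\mathbb Z$, and put $N_k=\|\phi_k\|_{2,2,B}+|k|\|\phi_k\|_{2,B}$. By Parseval's identity, it suffices to find $h_k$, linear in $\phi_k$ and vanishing in $\Omega$, such that

$$
\|h_k\|_2\le CN_k,\qquad S_0(h_ke^{ikt})=\phi_ke^{ikt}\ \text{ on }\partial\Omega .
$$

We can then take $E_0\phi=\operatorname{Re}\sum_kh_ke^{ikt}$.

Let $D=B\setminus\overline{B_{R_0}}$. The function $\nabla\chi\cdot\phi_k=\operatorname{div}(\chi\phi_k)$ is supported in $D$ and has mean zero. Hence

$$
a=\chi\phi_k-\mathcal Z_D(\nabla\chi\cdot\phi_k)
$$

is solenoidal, vanishes outside $B$, and equals $\phi_k$ near $\partial\Omega$. By Lemma 2.1, $\|a\|_{2,2}+|k|\|a\|_2\le CN_k$.

Next solve

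$$
ikv-\Delta v+\nabla q=g:=\Delta a-ika,\quad \operatorname{div}v=0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .
$$

To do so, apply the Lax–Milgram lemma in the completion of the solenoidal test fields under the norm $(\|\nabla v\|_2^2+|k|\|v\|_2^2)^{1/2}$. Since $g$ vanishes outside $B$, testing with $v$ gives

$$
\|\nabla v\|_2^2+|k|\|v\|_2^2\le C\|g\|_2\min(\|v\|_2,\|\nabla v\|_2).
$$

Together with Lemma 2.2, this yields, uniformly in $k$,

$$
|k|\|v\|_2+\|v\|_6+\|\nabla v\|_{1,2}+\|\nabla q\|_2\le CN_k .
$$

The terms containing $\|v\|_2$ are omitted when $k=0$.

We now continue $(v,q)$ into the body. Normalize $q$ to have mean zero on $\Omega\cap B$. Let $\mathcal E$ be an extension operator from $\Omega\cap B$ to $B$ that is bounded in $L^2$, $W^{1,2}$ and $W^{2,2}$ [14, Chapter VI]. In $\Omega_0$ define

$$
q=\mathcal Eq,\qquad v=\mathcal Ev-\mathcal Z_{\Omega_0}(\operatorname{div}\mathcal Ev).
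$$

The function $\operatorname{div}\mathcal Ev\in W^{1,2}(B)$ vanishes in $\Omega\cap B$, so it belongs to $W_0^{1,2}(\Omega_0)$. Because $\mathcal Ev=0$ on $\partial\Omega$, it has mean zero, and its norm in $(W^{1,2}(\Omega_0))'$ is at most $\|\mathcal Ev\|_2$. By Lemma 2.1, the extended $v$ is solenoidal, and the last estimate holds on all of $\mathbb R^3$.

Put $w=a+v$ and $h_k=ikw-\Delta w+\nabla q$. Then $h_k=0$ in $\Omega$, $\|h_k\|_2\le CN_k$, and $w=\phi_k$ on $\partial\Omega$. Both $w$ and the time-independent field $e^{-ikt}S_0(h_ke^{ikt})$ are $L^6$ solutions of $(ik-\Delta)w=Ph_k$. Their difference has Fourier transform supported at the origin. It is thus a polynomial in $L^6$, hence zero. ∎

The next lemma shows that the motion is a small perturbation near the body.

**Lemma 4.2.** *For $h\in X$ we have $\|(S-S_0)h\|_Y\le C\sqrt\varepsilon\,\|h\|_X$.*

*Proof.* Let $g=h$ or $g=h_t$, and put $v=\Gamma_\tau*g(t-\tau)$. On every ball $B'$ of a given radius, wherever it is centered,

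$$
\|v\|_{3,2,B'}\le C\tau^{-3/2}\|g(t-\tau)\|_2 .\tag{4.1}
$$

For $\tau\le1$ this is $L^2$ smoothing. For $\tau\ge1$ it follows from (2.1) and $\|g\|_1\le C\|g\|_2$.

By (3.4),

$$
(G(t,\tau)-I)v=\int_0^\tau G(t,\sigma)K(t-\sigma)v\,d\sigma .
$$

If $\varepsilon\tau\le1$, then by (3.3) the motions in this integral keep $B$ inside a fixed ball $B'$, on which $|V|+|\nabla V|\le C\varepsilon$. Hence $\|(G-I)v\|_{2,2,B}\le C\varepsilon\tau\|v\|_{3,2,B'}$. If $\varepsilon\tau>1$, we estimate $Gv$ and $v$ separately by (4.1). Minkowski's inequality now gives

$$
\|(S-S_0)g\|_{L^2(W^{2,2}(B))}\le C\|g\|_{L^2(L^2)}\int_0^\infty\min(\varepsilon\tau,1)\,\tau^{-3/2}d\tau\le C\sqrt\varepsilon\,\|h\|_X .
$$

Let $z=(S-S_0)h$. By Lemma 3.3 with $\alpha=1$, we have $z_t=(S-S_0)h_t+\mathcal Rh$, and so $\|z\|_{W^{1,2}(W^{2,2}(B))}\le C\sqrt\varepsilon\|h\|_X$. The bound for $z_{tt}$ follows from the equation $z_t=\Delta z+KSh$, since $\|KSh\|_{W^{1,2}(L^2(B))}\le C\varepsilon\|Sh\|_Y$. ∎

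**Theorem 4.1.** *There is $\varepsilon_1=\varepsilon_1(\Omega,T)\in(0,1]$ with the following property. If $\varepsilon\le\varepsilon_1$, there is an affine map $\Lambda:\mathscr F\to\mathscr F$ such that*

$$
\Lambda f=f\ \text{ in }\Omega,\qquad S\Lambda f=V\ \text{ on }\partial\Omega,
$$

$$
\|\Lambda f\|_{\mathscr F}\le C(\|f\|_{\mathscr F}+\varepsilon),\qquad\|\Lambda f_1-\Lambda f_2\|_{\mathscr F}\le C\|f_1-f_2\|_{\mathscr F}.
$$

*Thus $u=S\Lambda f$, with the pressure given by Proposition 3.1, solves $Lu+\nabla p=f$ in $\Omega$ and equals $V$ on $\partial\Omega$.*

*Proof.* By Lemma 4.2, for small $\varepsilon$ the operator $\mathcal N=(S-S_0)E_0$ has norm at most $1/2$ on $Y$. By Lemma 4.1, $SE_0\phi=(I+\mathcal N)\phi$ on $\partial\Omega$. Hence $E=E_0(I+\mathcal N)^{-1}$ satisfies $SE\phi=\phi$ on $\partial\Omega$. Set

$$
\Lambda f=f+E(V-Sf).
$$

The estimates follow from $\|V\|_Y\le C\varepsilon$ and Proposition 3.1. ∎

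## 5. On the Well-Posedness of the Nonlinear Problem

Two short lemmas precede the main theorem.

**Lemma 5.1.** *If $u,w\in\mathscr U_\lambda^1(\mathbb R^3)$, then $\|u\cdot\nabla w\|_{\mathscr F}\le C\|u\|_{\mathscr U^1_\lambda}\|w\|_{\mathscr U^1_\lambda}$.*

*Proof.* We may assume that both norms equal $1$, so that $|u|,|w|\le\rho^{-1}\le\mu$. Take $\mathcal F=u\otimes w$ and $h=0$. Then

$$
|\mathcal F|\le\rho^{-2}\le\mu^2,\qquad|\mathcal F_t|\le\mu|u_t|+\mu|w_t|,\qquad|\operatorname{div}\mathcal F|\le|\nabla w|,
$$

$$
\|\operatorname{div}\mathcal F_t\|_2\le\|u_t\|_6\|\nabla w\|_3+\|\mu\nabla w_t\|_2 .
$$

Since $\|\nabla w\|_3\le C\|\nabla w\|_{1,2}$, every term of (3.1) is bounded. ∎

Let $\mathscr C$ be the class of periodic pairs $(u,p)$ on $\Omega$ such that:

- $|x||u|$ is bounded, and $\nabla u,\,p\in L^2(L^2(\Omega))$;
- $u_t,\,\nabla^2u,\,\nabla p\in L^2(L^2(\Omega\cap B_R))$ for every $R$.

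This class contains $\mathscr U_\lambda^\alpha\times\mathscr P$ for all $\alpha\in[0,1]$.

**Lemma 5.2.** *Let $(u,p),(\tilde u,\tilde p)\in\mathscr C$ solve (1.1) with the same data. If $\operatorname{ess\,sup}|x||u|<1/2$, the two solutions coincide.*

*Proof.* The differences $w=\tilde u-u$ and $q=\tilde p-p$ satisfy

$$
Lw+\tilde u\cdot\nabla w+w\cdot\nabla u+\nabla q=0,\qquad w=0\ \text{ on }\partial\Omega .
$$

For $R\ge1$, let $\psi(x)=\chi(x/R)$ if $\xi\equiv0$, and $\psi(x)=\chi(x_1/R^2,x'/R)$ otherwise. By (H), $(\omega\times x)\cdot\nabla\psi=0$, so

$$
|V\cdot\nabla\psi|+|\nabla\psi|^2\le CR^{-2}.
$$

The support of $\psi$ lies in the cylinder $|x'|\le3R_0R$, over which $\int|x|^{-2}dx\le CR$. Therefore, uniformly in $t$,

$$
\int_\Omega\big(|V\cdot\nabla\psi|+|\nabla\psi|^2\big)|w|^2=O(R^{-1}).\tag{5.1}
$$

Multiply the equation by $\psi w$ and integrate over $\Omega\times(0,T)$. By periodicity,

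$$
\begin{aligned}
\iint\psi|\nabla w|^2={}&\iint\psi\,(w\cdot\nabla w)\cdot u\\
&+\iint\Big[(w\cdot\nabla\psi)(q+u\cdot w)+\tfrac12|w|^2(\tilde u-V)\cdot\nabla\psi-(\nabla\psi\cdot\nabla w)\cdot w\Big].
\end{aligned}
$$

The functions $q$, $\nabla w$ and $(|u|+|\tilde u|)|w|$ belong to $L^2(L^2)$. By (5.1) and Schwarz's inequality, the last integral tends to zero as $R\to\infty$. Hardy's inequality $\|w/|x|\|_2\le2\|\nabla w\|_2$ then gives

$$
\iint|\nabla w|^2\le2\,\big(\operatorname{ess\,sup}|x||u|\big)\iint|\nabla w|^2 .
$$

Thus $w=0$. It follows that $\nabla q=0$, and so $q=0$ because $q\in L^2(L^2)$. ∎

We can now prove the main result.

**Theorem 5.1.** *There is $\varepsilon_0=\varepsilon_0(\Omega,T)>0$ with the following property. Let $\mathcal B,\xi,\omega$ be $T$-periodic, let (H) hold, and suppose that*

$$
\mathcal D:=[\mathcal B]_2+\|\mathcal B\|_{W^{1,2}(L^2(\Omega))}+\|\operatorname{div}\mathcal B\|_{W^{1,2}(L^2(\Omega))}+\|\xi\|_{W^{2,2}}+\|\omega\|_{W^{2,2}}<\varepsilon_0 .
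$$

*Then (1.1) has exactly one solution $(u,p)$ in $\mathscr C$. For all $\alpha\in(1/2,1]$ and $r\in(3/2,6]$, it satisfies*

$$
\|u\|_{\mathscr U_\lambda^\alpha}\le C_\alpha\mathcal D,\qquad\|p\|_{\mathscr P,r}\le C_r\mathcal D,\tag{5.2}
$$

*with constants independent of $\lambda$. In particular,*

$$
|u(x,t)|\le\frac{C\,\mathcal D}{(1+|x|)(1+2\lambda s(x))}.
$$

*If $\omega$ is constant, (5.2) also holds for $\alpha=0$. If $\lambda>0$, it holds for $\alpha=0$ with a constant depending also on $\lambda$.*

*Proof.* Extending by zero into the body, set

$$
f_0=\operatorname{div}\big((1-\chi)\mathcal B\big)+\mathbf 1_\Omega\operatorname{div}(\chi\mathcal B).
$$

Then $f_0=\operatorname{div}\mathcal B$ in $\Omega$ and $\|f_0\|_{\mathscr F}\le C\mathcal D$. For $\mathcal D\le\varepsilon_1$, define on $\mathscr U^1_\lambda(\mathbb R^3)$ the map

$$
M(u)=S\Lambda(f_0-u\cdot\nabla u).
$$

By Proposition 3.1, Theorem 4.1 and Lemma 5.1, there is $C_*=C_*(\Omega,T)\ge1$ such that, in the norm of $\mathscr U^1_\lambda$,

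$$
\|M(u)\|\le C_*(\mathcal D+\|u\|^2),\qquad\|M(u)-M(w)\|\le C_*(\|u\|+\|w\|)\|u-w\| .
$$

Take $\varepsilon_0=\min\{\varepsilon_1,1/(8C_*^2)\}$. Then $M$ maps the closed ball of radius $2C_*\mathcal D$ into itself and is a contraction there. Let $u$ be its fixed point.

We have $u=Sf$, where $f=\Lambda(f_0-u\cdot\nabla u)$ and $\|f\|_{\mathscr F}\le C\mathcal D$. Proposition 3.1 supplies the pressure and gives (5.2) for every admissible $\alpha$. By Theorem 4.1, the restriction of $(u,p)$ to $\Omega$ solves (1.1). Finally, $|x||u|\le2C_*\mathcal D<1/2$, so uniqueness follows from Lemma 5.2. ∎

Uniqueness here requires no smallness of the competing solution.

## 6. On the Sharpness of the Result

It remains to show that the two differences between Theorem 5.1 and [5, Theorem 5.1] cannot be avoided.

**Proposition 6.1.** *For all sufficiently small $\delta>0$ and all $\lambda\in[0,\delta]$, there are smooth data satisfying (H), with $\xi=\lambda e_1$ and $\mathcal D\le C\delta$, whose unique solution in $\mathscr C$ has the following properties.*

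*(a) If $\lambda=0$, then neither $\mu^{1/2}\nabla u_t(t)$ nor $\mu^{1/2}\nabla^2u_t(t)$ belongs to $L^2(\Omega)$, for all $t$ in a nonempty open set. In particular, (1.1) has no solution in $\mathscr U^0_0\times\mathscr P$.*

*(b) For fixed $\delta$, $\|\nabla u_t\|_{L^\infty(L^2)}\to\infty$ as $\lambda\downarrow0$.*

*Proof.* The idea is to excite a wave while the body is not rotating, and then to let the body rotate while the wave decays freely.

Choose a smooth periodic $\theta\not\equiv0$ supported, modulo $T$, in $[T/3,2T/3]$. Choose a smooth periodic $n>0$ equal to $e^{-t}$ on that interval. Then $\dot n+n=0$ wherever $\theta\neq0$. Set

$$
\omega=\delta\dot\theta\,e_1,\qquad y_2=x_2\cos\delta\theta-x_3\sin\delta\theta,\qquad y_3=x_2\sin\delta\theta+x_3\cos\delta\theta,
$$

so that $\partial_ty_2=V\cdot\nabla y_2=-\delta\dot\theta\,y_3$. The radial function

$$
\varphi=(1-\chi(x))\,\chi(\lambda x)\,|x|^{-2}
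$$

satisfies $|\nabla^j\varphi|\le C_j\mu^{2+j}$, uniformly in $\lambda$. Define

$$
\Psi=\delta n\,\varphi\sin y_2\;e_1+\tfrac12\chi\,(\xi\times x-|x|^2\omega),\qquad u=\operatorname{curl}\Psi,\qquad p=0 .
$$

Then $u$ is solenoidal and equals $V$ near $\partial\Omega$.

Since $L$ commutes with curl, $Lu=\operatorname{curl}g$ with $g=L\Psi$. Direct calculation gives

$$
g=\delta(\dot n+n)\varphi\sin x_2\;e_1-\delta n\big[2\nabla\varphi\cdot\nabla y_2\cos y_2+(\Delta\varphi+\lambda\partial_1\varphi)\sin y_2\big]e_1+g_0 .
$$

Here $g_0$ is supported in $B$ and is $O(\delta)$ with all its derivatives. In the first term we replaced $y_2$ by $x_2$, which is allowed because $\theta=0$ wherever $\dot n+n\ne0$.

The bracket and its gradient are $O(\mu^3)$, and a time derivative costs at most a factor $1+|x|$. Hence

$$
|g|+|\nabla g|+|g_t|+|\nabla g_t|+|u|+|\nabla u|\le C\delta\mu^2,\qquad|u_t|+|\nabla u_t|\le C\delta\mu .
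$$

Put $\mathcal B_{ji}=\epsilon_{ijk}g_k+u_ju_i$, where $\epsilon_{ijk}$ is the alternating symbol. Then $(u,0)\in\mathscr C$ solves (1.1). On the support of $\mathcal B$ we have $\lambda|x|\le3R_0$, so $\rho\le C(1+|x|)$ there. Thus $\mathcal D\le C\delta$. For small $\delta$, Lemma 5.2 shows that $(u,0)$ is the only solution in $\mathscr C$.

Outside $B$ we have $e_1\cdot\operatorname{curl}u=-(\partial_2^2+\partial_3^2)\Psi_1$. Consequently,

$$
\begin{aligned}
e_1\cdot\operatorname{curl}u_t&=-\delta^2n\dot\theta\,\varphi\,y_3\cos y_2+O(\mu^2),\\
\nabla y_2\cdot\nabla(e_1\cdot\operatorname{curl}u_t)&=\delta^2n\dot\theta\,\varphi\,y_3\sin y_2+O(\mu^2).
\end{aligned}
$$

Let $\Sigma_R=\{R<|x|<2R\}$, where $R\ge3R_0$ and $\lambda R\le R_0$. On this shell $\varphi=|x|^{-2}$. The integrals of $y_3^2\cos^2y_2$ and of $y_3^2\sin^2y_2$ over it are at least $cR^5$. Therefore

$$
\|\nabla^ju_t(t)\|_{2,\Sigma_R}\ge c\,\delta^2|\dot\theta(t)|\,R^{1/2}-CR^{-1/2},\qquad j=1,2 .
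$$

If $\lambda=0$, summing over dyadic shells proves (a) at every $t$ with $\dot\theta(t)\ne0$. If $\lambda>0$, the choice $R=R_0/\lambda$ proves (b). ∎

**Remark 6.1.** The step of [5] that fails is in the proof of its Lemma 3.5. There the integral

$$
\mathcal I_2=\int\big((a\times x)\cdot\nabla\partial_kv\big)\cdot\partial_kv_t
$$

is identified with $\frac12\int(a\times x)\cdot\nabla\,\partial_t|\nabla v|^2$, and so reduced to a boundary term. The latter integral, however, also contains the term in which $v$ and $v_t$ are interchanged. Only the sum of the two is a boundary term.
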